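\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{The H\"ormander--Bombieri theorem and the openness theorem in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In several complex variables, the $L^2$ estimate for $\dbar$ serves above all to construct holomorphic functions that are square integrable against a singular plurisubharmonic weight. Gaussian $L^2$ estimates are now available in infinite dimensions, but they give functions defined only almost everywhere. We show that this cannot be repaired. On the unit ball of $\ell^p$, $1<p<\infty$, and in particular of Hilbert space, we construct a plurisubharmonic function $\varphi\not\equiv-\infty$, with $e^{\varphi}$ continuous, such that zero is the only holomorphic germ at the origin that is square integrable against $e^{-2\varphi}$, whichever nondegenerate Gaussian measure is used. Thus the H\"ormander--Bombieri and Ohsawa--Takegoshi theorems fail there, even locally. In the positive direction, we prove the openness conjecture of Demailly and Koll\'ar for Gaussian measures on every separable Banach space, and we compute the Gaussian integrability exponent from random finite dimensional slices. Two elementary examples show that Siu's theorem and the strong openness theorem fail in every such space of infinite dimension.
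\end{abstract}

\tableofcontents

\section{Introduction}

Much of the power of H\"ormander's method \cite{Hor65} for the equation
\begin{equation}\label{dbar}
\dbar u=f
\end{equation}
lies in the freedom to use a singular plurisubharmonic weight $\varphi$. A continuous function that is square integrable against $e^{-2\varphi}$ must vanish wherever $e^{-2\varphi}$ is not locally integrable. In this way $L^2$ estimates convert plurisubharmonic singularities into zeros of holomorphic functions. The basic statement of this kind is the H\"ormander--Bombieri theorem \cite{Bom}, \cite[Section 4.4]{Hor90}: if $\varphi\not\equiv-\infty$ is plurisubharmonic on a bounded pseudoconvex domain $\Omega\subset\C^n$, then there is a holomorphic function $F\not\equiv0$ with
\begin{equation}\label{HB}
\int_\Omega|F|^2e^{-2\varphi}<\infty .
\end{equation}

A large theory rests on this theorem and its refinements. It includes Siu's theorem on Lelong numbers \cite{Siu}, the extension theorem of Ohsawa and Takegoshi \cite{OT} and Nadel's multiplier ideals \cite{Nad}. It also includes the openness conjecture of Demailly and Koll\'ar \cite{DK}, proved by Favre and Jonsson \cite{FJ} in dimension two and by Berndtsson \cite{Ber13} in general, and its strong form, proved by Guan and Zhou \cite{GZ}.

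In infinite dimensions, the equation \eqref{dbar} has been approached along three lines.
\begin{itemize}
\item Henrich \cite{Hen} and Raboin \cite{Rab} used Gaussian integrals to obtain solutions on a proper dense subspace.
\item Lempert \cite{Lem99} obtained continuous solutions on balls of $\ell^1$. He then proved that the structure sheaf is acyclic on pseudoconvex open sets in spaces with an unconditional basis \cite{Lem00}. The Levi problem in spaces with a basis had been solved by Gruman and Kiselman \cite{GK}. These results produce many holomorphic functions, but involve no singular weights.
\item Yu and Zhang \cite{YZ} solved \eqref{dbar} in all degrees in Gaussian $L^2$ spaces on $\ell^p$; see also Shigekawa \cite{Shi} for complex Wiener space. Wang, Yu and Zhang \cite{WYZ} treated pseudoconvex domains, and Hou and Yu \cite{HY} have begun a function theory on the Hilbert ball in this framework. Here the solutions are defined only almost everywhere.
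\end{itemize}

The geometric applications need both features at once, namely continuity and control by a singular weight. So one would like to know whether \eqref{HB} can be achieved by a genuinely holomorphic function, with a Gaussian measure in place of Lebesgue measure. The counterexamples of Coeur\'e and Lempert \cite[Section 9]{Lem99} do not decide this, since they rest on the limited smoothness of $f$. We are not aware of an earlier answer in any infinite dimensional Banach space. Our results are as follows.

\begin{itemize}
\item \emph{The H\"ormander--Bombieri theorem is false in Hilbert space, even locally} (Theorem \ref{main}). There is a plurisubharmonic $\varphi\not\equiv-\infty$ on the unit ball, with $e^\varphi$ continuous, such that no nonzero holomorphic germ at $0$ satisfies \eqref{HB} for any nondegenerate Gaussian measure. The same holds in $\ell^p$ and $L^p[0,1]$ for $1<p<\infty$, in $c_0$ and in $C[0,1]$. As a consequence, H\"ormander's theorem has no version with continuous solutions in these spaces, even when $f$ is smooth and depends on a single variable (Corollary \ref{nocont}).

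\item \emph{The openness theorem is true in every separable Banach space} (Theorem \ref{open}). If $e^{-2\varphi}$ is integrable near $0$ for a Gaussian measure $\gamma$, then so is $e^{-2p\varphi}$ for some $p>1$. No continuity of $\varphi$ is assumed. The critical exponent is the limit of the exponents on random finite dimensional subspaces. If $e^\varphi$ is continuous, it does not depend on $\gamma$, although different Gaussian measures are typically mutually singular.

\item \emph{Siu's theorem and the strong openness theorem are false in every infinite dimensional separable Banach space} (Propositions \ref{siu} and \ref{strong}).
\end{itemize}

The first result is the main one, and its difficulty is the following. Wherever $e^{-2\varphi}$ is not integrable, $\varphi$ is very negative along sets that behave like varieties of finite codimension. These cannot be cut off and moved around as points can. The key is a finite dimensional construction (Proposition \ref{key}). We find varieties of bounded codimension and degree whose intersections with the unit ball of $\C^N$ have more components near the origin than any power of $N$. Plurisubharmonic singularities along these components can be translated independently, at a cost that does not depend on $N$. Holomorphic functions cannot follow such translations.

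The construction uses quadratic phases over a finite field. It was suggested by the fact that stabilizer states, though superpolynomially many, can be recognized by a polynomial of bounded degree and have extra orthogonal symmetries (Gross, Nezami and Walter \cite{GNW}). Lemma \ref{turan} is a soft form of Tur\'an's power sum method \cite{Tur}. The proof of the openness theorem builds on finite dimensional theorems of Guan, of Demailly and Koll\'ar, and of Berndtsson, together with the Gaussian rotation argument of Maurey and Pisier \cite{Pis}.

\section{Preliminaries}

Throughout, $X$ is an infinite dimensional separable complex Banach space, $B_R$ is its open ball of radius $R$ about $0$, and $B\triangleq B_1$. A function on an open subset of $X$ is holomorphic if it is continuous and holomorphic on complex lines. It is plurisubharmonic if it is upper semicontinuous, with values in $[-\infty,\infty)$, and satisfies the sub-mean value inequality on complex discs.

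\subsection{Some facts from complex analysis in finite dimensions}

Let $\BB$ be the Euclidean unit ball of $\C^m$. For $u$ plurisubharmonic near $0\in\C^m$, put
$$
c(u)\triangleq\sup\{c\ge0:\ e^{-2cu}\text{ is integrable near }0\},
$$
with $c(u)=0$ if $u\equiv-\infty$ near $0$. The following three results are needed only in Section \ref{secopen}.

\begin{lemma}[{\cite[Proposition 2.2 and Theorem 0.2]{DK}}]\label{DK}
{\rm 1)} If $Y$ is a complex submanifold through $0$, then $c(u|_Y)\le c(u)$.

{\rm 2)} Let $u_j\to u$ in $L^1_{\rm loc}$, all these functions being plurisubharmonic on a domain in $\C^m$. If $0<c<c'$ and $e^{-2c'u}$ is integrable near a compact set, then $e^{-2cu_j}\to e^{-2cu}$ in $L^1$ of a neighborhood of that set.
\end{lemma}

\begin{lemma}[{\cite[Corollary 1.2]{Guan}}]\label{guan}
Let $u<0$ be plurisubharmonic on a bounded convex balanced domain $D\subset\C^m$, and let $c(u)\le c<\infty$. Then
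$$
\operatorname{vol}\{z\in D:u(z)<-t\}\ge e^{-2ct}\operatorname{vol}(D),\qquad\forall\,t>0.
$$
\end{lemma}

Guan's lower bound involves the Bergman kernel of $D$ at $0$, which equals $1/\operatorname{vol}(D)$ because $D$ is balanced.

\begin{lemma}[{\cite[Theorem 1.1]{Ber06}}]\label{bern}
Let $u$ be plurisubharmonic on $\BB\times\Delta$, where $\Delta\subset\C$ is a disc. Put
$$
\mathcal K_\theta(z)\triangleq\sup\Big\{|F(z)|^2:\ F\text{ holomorphic on }\BB,\ \int_\BB|F|^2e^{-u(\cdot,\theta)}\le1\Big\}.
$$
Then $\log\mathcal K_\theta(z)$ is plurisubharmonic in $(z,\theta)$, or identically $-\infty$.
\end{lemma}

\subsection{Gaussian measures on $X$}

By a \emph{Gaussian measure} on $X$ we mean the law $\gamma$ of an almost surely convergent series $w=\sum_jg_je_j$. Here the $g_j$ are independent standard complex normal variables, and the vectors $e_j$ are linearly independent and span a dense subspace. Every centered Gaussian measure that has full support and is invariant under multiplication by unimodular scalars is of this form (see \cite[Chapter 3]{Bog}). The measure of \cite{YZ} on $\ell^p$ is an example. Write
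$$
E_n\triangleq\operatorname{span}\{e_1,\dots,e_n\},\qquad w^{[n]}\triangleq\sum_{j\le n}g_je_j,\qquad w^{(n)}\triangleq w-w^{[n]} .
$$
For $z\in\C^m$ and $v\in X^m$, write $z\cdot v\triangleq\sum_jz_jv_j$. We use three standard facts.
\begin{itemize}
\item Nonempty open sets have positive measure.
\item The product measure $\gamma^m$ is invariant under unitary $m\times m$ matrices. In particular, if $v$ has law $\gamma^m$, then $z\cdot v$ has the law of $|z|w$.
\item The translate of $\gamma$ by a vector of $E_n$ is equivalent to $\gamma$, and both densities have finite moments of all orders.
\end{itemize}

\begin{lemma}\label{nonint}
Let $\Lambda=(\Lambda_1,\dots,\Lambda_L)$ be holomorphic near $p\in X$, with $\Lambda(p)=0$ and with surjective derivative at $p$. Let $N_j>0$ and $\sum_j1/N_j\le1$. Then $(\max_j|\Lambda_j|^{N_j})^{-2}$ is not $\gamma$-integrable on any neighborhood $U$ of $p$, for any Gaussian measure $\gamma$.
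\end{lemma}

\begin{proof}
Choose $n$ such that the derivative maps $E_n$ onto $\C^L$. By the implicit function theorem, $p$ has a neighborhood $U_0$ such that, for each $x\in U_0$, the restriction of $\Lambda$ to $(x+E_n)\cap U$ has a zero at which it is a submersion. The set $\{\zeta\in\C^L:\max_j|\zeta_j|^{N_j}<t\}$ has volume $\pi^Lt^{2\sum1/N_j}$. So our function is not Lebesgue integrable on $x+E_n$ near that zero. Now $w^{(n)}\in U_0+E_n$ with positive probability, while $w^{[n]}$ is independent of $w^{(n)}$ and has a positive continuous density on $E_n$. Fubini's theorem gives the claim.
\end{proof}

\subsection{A class of Banach spaces}

Finite sets will always carry their uniform probability measure.

\begin{definition}
The space $X$ has property {\rm(F)} if there is a constant $K_0$ such that, for each finite set $\Sigma$, there are linear maps $\iota:L^\infty(\Sigma)\to X$ and $\pi:X\to L^2(\Sigma)$ with $\pi\iota=\mathrm{id}$ and $\|\iota\|\,\|\pi\|\le K_0$.
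\end{definition}

Property (F) holds if $X$ contains uniformly complemented and uniformly isomorphic copies of all the spaces $\ell^2_N$, or of all the spaces $\ell^\infty_N$. The first case covers $\ell^p$ and $L^p[0,1]$ for $1<p<\infty$, by Khintchine's inequality. The second covers $c_0$ and $C[0,1]$.

\begin{lemma}\label{blocks}
If $X$ has property {\rm(F)}, there is $K\ge1$ with the following property. For each finite set $\Sigma$ and each closed subspace $X'$ of finite codimension, there are $\iota:L^\infty(\Sigma)\to X'$ and $\pi:X\to L^2(\Sigma)$ with $\pi\iota=\mathrm{id}$, $\|\iota\|\le K$ and $\|\pi\|\le1/2$.
\end{lemma}

\begin{proof}
Let $k$ be the codimension of $X'$. Take $\iota',\pi'$ for $\Sigma\times\Sigma'$, where $|\Sigma'|>2k|\Sigma|$. The functions $\chi\in L^\infty(\Sigma')$ such that $\iota'(g\otimes\chi)\in X'$ for all $g$ form a subspace of codimension at most $k|\Sigma|$. An extreme point $\chi$ of its unit ball is unimodular outside at most $k|\Sigma|$ points, so $\|\chi\|_2^2\ge1/2$. Put $\iota g=\iota'(g\otimes\chi)$, and let $\pi x$ be the average over $\Sigma'$ of $\|\chi\|_2^{-2}\,\overline\chi\,\pi'x$. Then $\pi\iota=\mathrm{id}$ and $\|\iota\|\|\pi\|\le\sqrt2K_0$. It remains to rescale the two maps.
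\end{proof}

\section{Separating many components uniformly in $\C^N$}

Everything in this section is finite dimensional, and what matters is that the constants do not depend on the dimension. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. If $\|A\|_\HS,\|A'\|_\HS\le1$ and $m\ge2$, then
\begin{equation}\label{trace}
|\tr A^m|\le1,\qquad|\tr A^m-\tr (A')^m|\le m\|A-A'\|_\HS .
\end{equation}

\begin{lemma}\label{turan}
For each $r\in(0,1)$ there is an integer $d\ge2$ with the following property. Let $A$ be an operator on a finite dimensional Hilbert space, let $\xi$ be a unit vector, and let $\beta=\langle A\xi,\xi\rangle$. If
$$
\|A\|_\HS\le1,\qquad\|A\xi-\beta\xi\|\le\frac1d,\qquad|\tr A^m-r^m|\le\frac1d\quad(2\le m\le d),
$$
then $|\beta|\ne r/2$.
\end{lemma}

\begin{proof}
Suppose that for every $d$ there is a counterexample $(A_d,\xi_d,\beta_d)$. Write $A_d$ in an orthonormal basis beginning with $\xi_d$, and delete the off-diagonal entries of the first column. The resulting operator $A_d'$ has the eigenvalue $\beta_d$, and it satisfies $\|A'_d\|_\HS\le1$ and $\|A_d'-A_d\|_\HS\le1/d$. By \eqref{trace}, $\tr(A_d')^m\to r^m$ for each $m\ge2$.

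The eigenvalues $\mu$ of $A_d'$, counted with multiplicity, satisfy $\sum|\mu|^2\le1$. Since $|(1-\zeta)e^\zeta|\le e^{|\zeta|^2/2}$, the entire function
$$
\Delta_d(t)\triangleq\prod_\mu(1-t\mu)e^{t\mu}
$$
satisfies $|\Delta_d(t)|\le e^{|t|^2/2}$. For $|t|<1$,
$$
\Delta_d(t)=\exp\Big(-\sum_{m\ge2}\frac{t^m}{m}\tr(A_d')^m\Big)\longrightarrow(1-rt)e^{rt}.
$$
By Vitali's theorem the convergence is locally uniform on $\C$. The limit has no zero on the circle $|t|=2/r$, whereas $\Delta_d(1/\beta_d)=0$. This is a contradiction.
\end{proof}

We next find a large space of operators with many common approximate eigenvectors. Let $q$ be an odd prime and $G=\mathbb F_q^n$. Let $\Gamma$ be the group of the maps
$$
G^2\ni(x,y)\longmapsto(ax+by,\ bx+ay),\qquad a,b\in\mathbb F_q,\quad a^2-b^2=1.
$$
It has order $q-1$. A kernel $k\in L^2(G^2)$ defines the operator $A_kg(x)=\E_y\,k(x,y)g(y)$ on $L^2(G)$, and $\|A_k\|_\HS=\|k\|_2$. Each quadratic form $Q$ on $G$ defines a unit vector $\xi_Q\triangleq e^{2\pi\sqrt{-1}Q/q}$ in $L^2(G)$. The kernel $\xi_Q(x)\overline{\xi_Q(y)}$ is $\Gamma$-invariant, because
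$$
Q(ax+by)-Q(bx+ay)=(a^2-b^2)\big(Q(x)-Q(y)\big).
$$
By the usual evaluation of Gauss sums,
\begin{equation}\label{gauss}
|\langle\xi_Q,\xi_{Q'}\rangle|^2=q^{-\operatorname{rank}(Q-Q')}\le\frac13\qquad\text{if }Q\ne Q'.
\end{equation}

\begin{lemma}\label{eigen}
If $k$ is $\Gamma$-invariant, then for every quadratic form $Q$,
$$
\big\|A_k\xi_Q-\langle A_k\xi_Q,\xi_Q\rangle\xi_Q\big\|^2\le\frac{2}{q-1}\|k\|_2^2 .
$$
\end{lemma}

\begin{proof}
Replacing $k$ by the invariant kernel $\overline{\xi_Q(x)}k(x,y)\xi_Q(y)$, we may assume that $Q=0$. Let $g=A_k1-\langle A_k1,1\rangle$. This function has mean zero, and we may assume that $g\neq0$. For $a^2-b^2=1$ put $g_{a,b}(x,y)=g(ax+by)$. Then $\|g_{a,b}\|_2=\|g\|_2$, and by invariance
$$
\langle k,g_{a,b}\rangle=\langle k,g_{1,0}\rangle=\langle A_k1,g\rangle=\|g\|_2^2 .
$$
If $(a',b')\ne\pm(a,b)$, the two pairs are not proportional. Then $ax+by$ and $a'x+b'y$ are independent and uniform on $G$, so $g_{a,b}\perp g_{a',b'}$. Bessel's inequality for $(q-1)/2$ such functions gives $\frac{q-1}2\|g\|_2^2\le\|k\|_2^2$.
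\end{proof}

In the next statement and in Section \ref{secmain}, $\C^d$ carries the maximum norm.

\begin{proposition}\label{key}
Let $0<r<1/2$. There are an integer $d\ge2$ and a number $\delta\in(0,r/2]$, depending only on $r$, with the following property. For all positive integers $D$ and $L$, there exist a finite set $\Sigma$, a linear form $z$ of norm $1$ on $W=L^2(\Sigma)$, a polynomial submersion $P:W\to\C^d$, a finite set $S\subset W$, and probability measures $\lambda_1,\dots,\lambda_L$ on $S$, such that:

{\rm 1)} On the unit ball of $W$, the map $P$ is $1$-Lipschitz and $|P|\le1$.

{\rm 2)} We have $|z|>r/2$ on the set $O\triangleq\{w\in W:\ \|w\|_2<1,\ |P(w)|<\delta\}$.

{\rm 3)} Each $s\in S$ satisfies $\|s\|_\infty\le2r$ and $P(s)=0$. Distinct points of $S$ lie in distinct connected components of $O$.

{\rm 4)} The measures $\lambda_j$ have disjoint supports, and each holomorphic polynomial of degree at most $D$ on $W$ has the same integral for all of them.
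\end{proposition}

\begin{proof}
Take $d$ from Lemma \ref{turan}, and fix an odd prime $q$ with $2/(q-1)\le d^{-2}$. Put
$$
\delta\triangleq\frac1{d+1}\min\Big\{\frac r2,\frac1{2d}\Big\}.
$$
Let $G=\mathbb F_q^n$, with $n$ to be chosen, and let $\Sigma=G^2\times\mathbb Z/(d+1)\mathbb Z$. If $\chi$ generates the characters of the last factor, each $w\in W$ has an orthogonal expansion $w=\sum_{j=0}^dw_j\chi^j$ with $w_j\in L^2(G^2)$. Let $A(w)$ be the operator whose kernel is the $\Gamma$-average of $w_0$, so that $\|A(w)\|_\HS\le\|w\|_2$. Let $z(w)$ be the mean of $w_1$, and let $y_m(w)$ be the mean of $w_m$ for $2\le m\le d$. Define
$$
P(w)\triangleq\frac1{d+1}\bigg(z(w)-r,\ \Big(\tr A(w)^m-r^m-\frac{y_m(w)}{2d}\Big)_{2\le m\le d}\bigg).
$$
The terms $z$ and $y_m$ make $P$ a submersion. Assertion 1) follows from \eqref{trace}. On $O$ we have $|z-r|<r/2$, which gives 2). On $O$ we also have $|\tr A(w)^m-r^m|<1/d$ for $2\le m\le d$.

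For each quadratic form $Q$ on $G$, put
$$
s_Q\triangleq r\,\xi_Q(x)\overline{\xi_Q(y)}+r\chi,\qquad\beta_Q(w)\triangleq\langle A(w)\xi_Q,\xi_Q\rangle,
$$
and let $S$ be the set of all $s_Q$. Then $\|s_Q\|_\infty\le2r<1$. The operator $A(s_Q)$ is $r$ times the orthogonal projection onto $\xi_Q$, so $P(s_Q)=0$. By Lemmas \ref{turan} and \ref{eigen}, the continuous function $|\beta_Q|$ omits the value $r/2$ on $O$. But $\beta_Q(s_Q)=r$, while $|\beta_Q(s_{Q'})|\le r/3$ for $Q'\ne Q$ by \eqref{gauss}. This proves 3).

The polynomials of degree at most $D$ on $W$ form a space of complex dimension at most $\nu\triangleq((d+1)q^{2n}+1)^D$. Evaluating a basis of this space sends $S$ to a family of $q^{n(n+1)/2}$ points of $\mathbb R^{2\nu}$. For large $n$ this number exceeds $(L-1)(2\nu+1)$. By Tverberg's theorem \cite{Tve}, the family then splits into $L$ parts whose convex hulls have a common point. The corresponding convex combinations are the measures required in 4).
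\end{proof}

\section{Failure of the H\"ormander--Bombieri theorem}\label{secmain}

Here is our main result.

\begin{theorem}\label{main}
Let $X$ have property {\rm(F)}; for instance, let $X=\ell^p$ with $1<p<\infty$. There are a plurisubharmonic function $\varphi\not\equiv-\infty$ on $B$, with $e^\varphi$ bounded and continuous, and a countable set $Z\subset B$, such that:

{\rm 1)} For every Gaussian measure $\gamma$, the function $e^{-2\varphi}$ is not $\gamma$-integrable near any point of $Z$.

{\rm 2)} A holomorphic function on a ball $B_R$ that vanishes on $Z\cap B_R$ is identically zero.

\noindent Consequently, if $F$ is holomorphic on some ball $B_R\subset B$ and
$$
\int_{B_R}|F|^2e^{-2\varphi}\dd\gamma<\infty
$$
for some Gaussian measure $\gamma$, then $F\equiv0$.
\end{theorem}

\begin{proof}
The last assertion follows from 1) and 2), since $F$ is continuous. The construction takes six steps.

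\medskip\noindent\textbf{Step 1. The constants and the blocks.}
Take $K$ from Lemma \ref{blocks}. For $i\ge1$, let $r_i=4^{-i}/K$, and let $d_i,\delta_i$ be given by Proposition \ref{key} for $r=r_i$. Put
$$
\alpha_i\triangleq2^{-i}\Big(2^{i+1}+\sum_{l\le i}2d_l\Big)^{-1},\qquad
m_i\triangleq\alpha_i\Big(\frac{\delta_i}8\Big)^{2^{i+1}}\prod_{l\le i}\Big(\frac{\delta_l}8\Big)^{2d_l},
$$
$$
\epsilon_i\triangleq\frac{2^{-i}}{\log(8/\delta_i)},\qquad\eta_i\triangleq\frac{\epsilon_im_i}{10}<\frac{\delta_i}8 .
$$
Only now choose $D_i$ with $2^{1-D_i}\le\eta_i^{\,i}$. Apply Proposition \ref{key} with $r=r_i$, $D=D_i$ and $L=i$. We obtain $\Sigma_i$, $O_i$, $S_i$, measures $\lambda_{i,1},\dots,\lambda_{i,i}$, a linear form and a polynomial map.

By Lemma \ref{blocks}, choose inductively $\iota_i:L^\infty(\Sigma_i)\to X$ and $\pi_i:X\to L^2(\Sigma_i)$ with
$$
\pi_i\iota_i=\mathrm{id},\qquad\pi_l\iota_i=0\ \ (l<i),\qquad\|\iota_i\|\le K,\qquad\|\pi_i\|\le1/2 .
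$$
Then $(\pi_1,\dots,\pi_i)$ is surjective for every $i$. Denote by $z_i$ and $P_i$ the $i$-th linear form and the $i$-th polynomial map, composed with $\pi_i$. On $B_2$ both are bounded by $1$ and $1$-Lipschitz, and
\begin{equation}\label{sep}
|P_i(x)|<\delta_i\ \Longrightarrow\ |z_i(x)|>r_i/2 .
\end{equation}
Finally, fix a sequence $(v_i)$ of unit vectors of $X$ in which every member of a countable dense subset of the unit sphere occurs infinitely often.

\medskip\noindent\textbf{Step 2. The unperturbed weight.}
On $B_2$ define
$$
h_k\triangleq\alpha_k|z_k|^{2^{k+1}}\prod_{l\le k}|P_l|^{2d_l},\qquad h\triangleq\sup_{k\ge1}h_k .
$$
Each $h_k$ is $1$-Lipschitz and at most $2^{-k}$, and $\log h_k$ is plurisubharmonic. Hence $h$ is $1$-Lipschitz and $\log h$ is plurisubharmonic. For every $i$,
\begin{equation}\label{upper}
h\le\max\Big\{\max_{k<i}|z_k|^{2^{k+1}},\ |P_i|^{2d_i}\Big\}.
\end{equation}
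Put
$$
\rho_i\triangleq\max\{|z_1|,\dots,|z_{i-1}|,|P_i|\},\qquad\sigma_i\triangleq\epsilon_i\log\max\{8\rho_i/\delta_i,1\}.
$$
The function $\sigma_i$ is continuous and plurisubharmonic, and $0\le\sigma_i\le2^{-i}$. So
$$
\psi\triangleq\log h+\sum_{l\ge1}\sigma_l
$$
is plurisubharmonic on $B$, and $e^\psi$ is continuous.

\medskip\noindent\textbf{Step 3. The tubes.}
Let $T_i\triangleq\{x\in B:\rho_i(x)<\delta_i\}$. On $T_i$ we have $|z_i|>r_i/2$ by \eqref{sep}. For $l<i$ we have $|z_l|<\delta_i\le r_l/2$ on $T_i$, and hence $|P_l|\ge\delta_l$ there, again by \eqref{sep}. In particular the tubes $T_i$ are pairwise disjoint. Moreover,
\begin{equation}\label{shell}
h\ge m_i\qquad\text{on }T_i\cap\{\rho_i\ge\delta_i/8\}.
\end{equation}
Indeed, if $|z_k|\ge\delta_i/8$ for some $k<i$, then $h_k\ge m_i$. If $|P_i|\ge\delta_i/8$, then $h_i\ge m_i$.

\medskip\noindent\textbf{Step 4. Translating the components.}
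Let $\tau_{i,j}\triangleq\eta_ie^{2\pi\sqrt{-1}j/i}$ for $1\le j\le i$. If $x\in T_i$, then $\pi_ix\in O_i$. Put $b_i(x)=\tau_{i,j}v_i$ if the component of $O_i$ containing $\pi_ix$ meets the support of $\lambda_{i,j}$, and put $b_i(x)=0$ if it meets none of these supports. By 3) and 4) in Proposition \ref{key}, the map $b_i$ is well defined and locally constant. Therefore
$$
\psi_i(x)\triangleq\log h\big(x-b_i(x)\big)+\sum_{l\ne i}\sigma_l(x)+\epsilon_i\log2
$$
is plurisubharmonic on $T_i$, and $e^{\psi_i}$ is continuous.

On $T_i\cap\{\rho_i\ge\delta_i/8\}$, the bound \eqref{shell} and the Lipschitz property of $h$ give
$$
|\log h(x-b_i(x))-\log h(x)|\le2\eta_i/m_i<\epsilon_i\log2 .
$$
Now $\sigma_i=0$ where $\rho_i=\delta_i/8$, and $\sigma_i=2\epsilon_i\log2$ where $\rho_i=\delta_i/2$. Hence $\psi_i>\psi$ near the first of these level sets, and $\psi_i<\psi$ near the second. Define
$$
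\varphi\triangleq\begin{cases}
\psi_i&\text{on }T_i\cap\{\rho_i<\delta_i/8\},\\
\max\{\psi_i,\psi\}&\text{on }T_i\cap\{\delta_i/8\le\rho_i\le\delta_i/2\},\\
\psi&\text{at all other points of }B .
\end{cases}
$$

Let $N\triangleq\{x\in B:z_k(x)=0\text{ for all }k\}$. The family of tubes is locally finite in $B\setminus N$, because $\delta_i\to0$. So on $B\setminus N$ the function $\varphi$ is plurisubharmonic and $e^\varphi$ is continuous. Next, $e^\varphi\le e^2(h+\eta_i)$ on $T_i$, and $e^\varphi\le e\,h$ outside the tubes. At a point of $N$ the function $h$ vanishes, and for each $i$ some neighborhood of that point misses $T_i$. Since $\eta_i\to0$, it follows that $e^\varphi$ is continuous and zero at the points of $N$. The sub-mean value inequality is trivial at those points. Thus $\varphi$ is plurisubharmonic on $B$, and $e^\varphi$ is bounded and continuous.

A point with $r_1/8\le|z_1|\le r_1/2$ lies in no tube, and it satisfies $|P_1|\ge\delta_1$. Since $\psi\ge\log h_1$,
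\begin{equation}\label{finite}
\varphi\text{ is bounded on }\{x\in B:\ r_1/8\le|z_1(x)|\le r_1/2\}.
\end{equation}
For $s\in S_1$ we have $\|\iota_1s\|\le1/2$ and $|z_1(\iota_1s)|>r_1/2$. So $z_1(B)$ contains the disc of radius $r_1$ about $0$. In particular the set in \eqref{finite} is nonempty, and $\varphi\not\equiv-\infty$.

\medskip\noindent\textbf{Step 5. Proof of 1).}
Let
$$
Z\triangleq\{\iota_is+\tau_{i,j}v_i:\ 1\le j\le i,\ s\in\operatorname{supp}\lambda_{i,j}\}.
$$
Consider such a point $p=\iota_is+b$, where $b=\tau_{i,j}v_i$. Its norm is at most $2Kr_i+\eta_i<1$. We have $\rho_i(\iota_is)=0$, so $\rho_i\le\eta_i<\delta_i/8$ on the segment from $\iota_is$ to $p$. Hence $b_i=b$ and $\varphi=\psi_i$ near $p$. Thus $e^{\varphi(x)}\le e^2h(x-b)$ near $p$.

The map $x\mapsto(z_1,\dots,z_{i-1},P_i)(x-b)$ vanishes at $p$ and is a submersion there. The reciprocals of the exponents of its components in \eqref{upper} add up to
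$$
\sum_{k<i}2^{-k-1}+\frac{d_i}{2d_i}<1 .
$$
So 1) follows from Lemma \ref{nonint}.

\medskip\noindent\textbf{Step 6. Proof of 2).}
Let $F$ be holomorphic near $0$ and vanish on $Z$ there. We may assume that $F$ is defined on $B_{2R}$, vanishes on $Z\cap B_{2R}$, and satisfies $|F|\le1$. Fix a member $v$ of the chosen dense set. Let $i$ tend to infinity through the indices with $v_i=v$, $2Kr_i\le R/2$ and $\eta_i\le R/2$. For $|\tau|<R$ put
$$
H_{i,j}(\tau)\triangleq\int F(\tau v+\iota_is)\dd\lambda_{i,j}(s).
$$
By the definition of $Z$, we have $H_{i,j}(\tau_{i,j})=0$.

For fixed $\tau$, the function $w\mapsto F(\tau v+\iota_iw)$ is bounded by $1$ on $\{\|w\|_\infty<R/K\}$. The set $S_i$ lies in the closed ball of half this radius. By Cauchy's estimates, on $S_i$ the function differs from its Taylor polynomial of degree $D_i$ by at most $2^{-D_i}$. Assertion 4) of Proposition \ref{key} now gives $|H_{i,j}-H_{i,1}|\le2^{1-D_i}$. Therefore
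$$
|H_{i,1}(\tau_{i,j})|\le\eta_i^{\,i},\qquad1\le j\le i .
$$
Write $H_{i,1}(\tau)=\sum_ka_{i,k}\tau^k$, so that $|a_{i,k}|\le R^{-k}$. For $0\le k<i$,
$$
\frac1i\sum_{j=1}^i\tau_{i,j}^{-k}H_{i,1}(\tau_{i,j})=a_{i,k}+\sum_{l\ge1}a_{i,k+li}\,\eta_i^{\,li}.
$$
Consequently $|a_{i,k}|\le\eta_i^{\,i-k}+2^{1-i}R^{-k}$, which tends to $0$ for each fixed $k$. On the other hand, $H_{i,1}(\tau)\to F(\tau v)$ pointwise and boundedly, because $\|\iota_is\|\le2Kr_i\to0$. So all Taylor coefficients of $\tau\mapsto F(\tau v)$ vanish. The vectors $v$ are dense in the unit sphere, so $F=0$ on $B_R$. The identity theorem gives 2).
\end{proof}

We now return to the equation \eqref{dbar}. A continuous solution means a continuous function that satisfies the equation in the sense of distributions on each finite dimensional affine subspace.

\begin{corollary}\label{nocont}
Let $X$ and $\varphi$ be as constructed in Theorem \ref{main}. There are $\ell\in X^*$ and $g\in C_c^\infty(\C)$ such that $\varphi$ is bounded on the support in $B$ of the smooth closed form $f=(g\circ\ell)\,\mathrm d\overline\ell$, and such that every continuous solution $u$ of $\dbar u=f$ on $B$ satisfies
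$$
\int_{B_R}|u|^2e^{-2\varphi}\dd\gamma=\infty
$$
for every $R\in(0,1]$ and every Gaussian measure $\gamma$.
\end{corollary}

\begin{proof}
Take $\ell=z_1$ and $a=r_1/4$. Let $\chi\in C_c^\infty(\C)$ equal $1$ near $a$ and be supported in $\{|\zeta-a|<r_1/8\}$. Put $g(\zeta)=(\zeta-a)^{-1}\partial\chi/\partial\overline\zeta$. The first claim follows from \eqref{finite}. If $u$ is a continuous solution, then $F=\chi\circ\ell-(\ell-a)u$ is holomorphic on $B$. It equals $1$ on the nonempty set $B\cap\{\ell=a\}$. Near $0$ we have $|F|\le|u|$, so Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Theorem \ref{main} says that the multiplier ideal of $\varphi$ at $0$ is zero, and that the non-integrability locus of $e^{-2\varphi}$ lies in no hypersurface near $0$. It also rules out the Ohsawa--Takegoshi theorem in its simplest case. A nonzero value at a point where $\varphi$ is finite has no holomorphic extension to $B$ with finite weighted norm.
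\end{remark}

\begin{remark}
By Grothendieck's theorem, $\ell^1$ does not have property {\rm(F)}. We do not know whether the H\"ormander--Bombieri theorem holds in $\ell^1$. Nor do we know whether the weight in Theorem \ref{main} can be taken plurisubharmonic on all of $X$.
\end{remark}

\section{The openness theorem on $X$}\label{secopen}

In this section $X$ is arbitrary, $\gamma$ is a Gaussian measure on $X$, and $\varphi$ is plurisubharmonic near $0$. Define
$$
c_\gamma(\varphi)\triangleq\sup\{c\ge0:\ e^{-2c\varphi}\text{ is }\gamma\text{-integrable near }0\},
$$
where $c=0$ is always admitted. For $v\in X^m$, let $\varphi_v(z)\triangleq\varphi(z\cdot v)$. By Fubini's theorem, $c(\varphi_v)$ is a Borel function of $v$.

\begin{theorem}\label{open}
{\rm 1)} If $e^{-2\varphi}$ is $\gamma$-integrable near $0$, then so is $e^{-2p\varphi}$ for some $p>1$.

{\rm 2)} If $c_\gamma(\varphi)\le c<\infty$ and $\varphi<0$ on $B_R$, then
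\begin{equation}\label{sublevel}
\gamma\{x\in B_R:\varphi(x)<-t\}\ge e^{-2ct}\gamma(B_R),\qquad\forall\,t>0 .
\end{equation}

{\rm 3)} If $w_1,w_2,\dots$ are independent with law $\gamma$, then almost surely
$$
c_\gamma(\varphi)=\lim_{m\to\infty}c\big(\varphi_{(w_1,\dots,w_m)}\big).
$$

{\rm 4)} If $e^\varphi$ is continuous, then $c_\gamma(\varphi)=\sup_Vc(\varphi|_V)$, where $V$ runs over the finite dimensional subspaces of $X$. In particular $c_\gamma(\varphi)$ does not depend on $\gamma$.
\end{theorem}

The finite dimensional proofs of openness construct a square integrable holomorphic function that does not vanish at $0$, and then use its continuity. Theorem \ref{main} warns against relying on such a construction in $X$. We compare $c_\gamma(\varphi)$ instead with
$$
c^*\triangleq\sup_{m\ge1}\ \operatorname*{ess\,sup}_{v\in X^m}\ c(\varphi_v),
$$
the essential supremum being taken with respect to $\gamma^m$.

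\begin{proposition}\label{lower}
If $c^*\le c<\infty$ and $\varphi<0$ on $B_R$, then \eqref{sublevel} holds.
\end{proposition}

\begin{proof}
Let $R'<R$ and $t'>t$. For $\gamma^m$-almost every $v$, Lemma \ref{guan} applies to $\varphi_v$ on the domain $\{z\in\BB:z\cdot v\in B_{R'}\}$. Integrate the resulting inequality in $v$. Let $\kappa_m$ be the norm of a uniform random point of $\BB\subset\C^m$, and let $w$ have law $\gamma$ and be independent of $\kappa_m$. We obtain
\begin{equation}\label{slices}
\PP\big(\kappa_mw\in B_{R'},\ \varphi(\kappa_mw)<-t'\big)\ge e^{-2ct'}\PP(\kappa_mw\in B_{R'})\ge e^{-2ct'}\gamma(B_{R'}).
\end{equation}
As $m\to\infty$, $\kappa_m\to1$ in probability.

Let $\phi=\max\{\varphi,-t'-1\}$. For $x\in B_R$, the function $\lambda\mapsto\phi(\lambda x)$ is bounded and subharmonic near the closed unit disc. It is upper semicontinuous, and its circular means depend continuously on the radius. So $\phi(se^{\sqrt{-1}\theta}x)\to\phi(e^{\sqrt{-1}\theta}x)$ in $L^1(\mathrm d\theta)$ as $s\uparrow1$. By rotation invariance, $\phi(s\,\cdot)\to\phi$ in $L^1(B_R,\gamma)$. Also $\PP(\kappa_mw\in B_{R'},\,w\notin B_R)\to0$. Hence the upper limit of the left side of \eqref{slices} is at most $\gamma\{x\in B_R:\varphi(x)<-t\}$. Now let $R'\uparrow R$ and $t'\downarrow t$.
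\end{proof}

In the opposite direction, we shall move integrability from one slice to another along real curves. The next estimate makes this possible.

\begin{lemma}\label{real}
For every $m$ and every $A\ge1$, there are $T>\pi$ and $C$ with the following property. If $u\le0$ is plurisubharmonic on $\BB\times\{\theta\in\C:|\theta|<T\}$ and $\int_\BB e^{-u(z,0)}\dd z\le A$, then
$$
\int_{-\pi}^\pi\int_{\frac12\BB}e^{-u(z,\theta)}\dd z\dd\theta\le C .
$$
\end{lemma}

\begin{proof}
Choose $C_0=C_0(m)\ge1$ such that holomorphic functions with $\int_\BB|F|^2\le1$ are bounded by $C_0$ and $C_0$-Lipschitz on $\frac34\BB$. Since $u\le0$, this applies to all competitors in the definition of $\mathcal K_\theta$ in Lemma \ref{bern}. We claim that for each $\theta$,
\begin{equation}\label{cover}
\int_{\frac12\BB}e^{-u(\zeta,\theta)}\dd\zeta\le C_1(m)\int_{\frac58\BB}\mathcal K_\theta(z)^{-m-1}\dd z .
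\end{equation}

We may assume that $\mathcal K_\theta\not\equiv0$, so that $\mathcal K_\theta>0$ almost everywhere. On $\frac34\BB$ the function $\varrho\triangleq\sqrt{\mathcal K_\theta}/(8C_0)$ is $\frac18$-Lipschitz and at most $\frac18$. Let $z\in\frac58\BB$ with $\varrho(z)>0$. The extremal function at $z$ has modulus at least $\frac78\sqrt{\mathcal K_\theta(z)}$ on $\{|\zeta-z|<\varrho(z)\}$. Hence
$$
\int_{|\zeta-z|<\varrho(z)}e^{-u(\zeta,\theta)}\dd\zeta\le\frac2{\mathcal K_\theta(z)} .
$$
Multiply by $\varrho(z)^{-2m}$ and integrate over $z\in\frac58\BB$. If $\zeta\in\frac12\BB$ and $|z-\zeta|<\varrho(\zeta)/2$, then $z\in\frac58\BB$ and $\frac{15}{16}\varrho(\zeta)\le\varrho(z)\le\frac{17}{16}\varrho(\zeta)$. So almost every $\zeta\in\frac12\BB$ is counted with a weight bounded below in terms of $m$ alone. This proves \eqref{cover}.

Now fix $z\in\frac58\BB$. By Lemma \ref{bern}, $g(\theta)\triangleq\log(\mathcal K_\theta(z)/C_0^2)$ is subharmonic and nonpositive for $|\theta|<T$. Testing with constant functions gives $g(0)\ge-L$, where $L=\log(AC_0^2)$. Choose $T\ge9\pi^2$ with $\log T\ge4(m+1)L$.

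By the Riesz decomposition, $-g$ is the sum of two nonnegative functions. The first is the Green potential of the part $\mu$ of the Riesz measure that lies in $\{|\theta|\le\sqrt T\}$. The second is harmonic for $|\theta|<\sqrt T$, so it is at most $2L$ on $[-\pi,\pi]$ by Harnack's inequality. Evaluating the first function at $0$ shows that $\mu$ has mass at most $2L/\log T\le1/(2m+2)$. The Green function is at most $\log(2T/|\theta-\zeta|)$. By Jensen's inequality,
$$
\int_{-\pi}^\pi e^{-(m+1)g(\theta)}\dd\theta\le e^{2(m+1)L}\sup_{\zeta\in\C}\int_{-\pi}^\pi\Big(1+\Big(\frac{2T}{|\theta-\zeta|}\Big)^{1/2}\Big)\dd\theta .
$$
The right side is finite and depends only on $m$ and $A$. Integrating in $z$ and using \eqref{cover} gives the lemma.
\end{proof}

\begin{proposition}\label{upperprop}
If $0<c<c^*$, then $e^{-2c\varphi}$ is $\gamma$-integrable near $0$.
\end{proposition}

\begin{proof}
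After subtracting a constant and rescaling the norm, we may assume that $\varphi<0$ on $B_4$. Extend $\varphi$ by $0$ outside $B_4$. Fix $c<c_1<c_2<c^*$. There are $m$, $r\in(0,1/2)$, $A\ge1$ and a Borel set $G\subset X^m$ with $\gamma^m(G)>0$ such that
$$
2r\sum_j\|v_j\|<1,\qquad\int_{|z|<2r}e^{-2c_2\varphi(z\cdot v)}\dd z\le A,\qquad\forall\,v\in G .
$$
Take $T$ from Lemma \ref{real} for $m$ and $(A+1)r^{-2m}$, and put $\delta=e^{-T}$.

\medskip\noindent\textbf{Step 1.} We claim that there are $n$ and $k\in(E_n)^m$, with $2r\sum_j\|k_j\|<1$, such that the set
$$
Y\triangleq\Big\{y\in B_\delta:\ \int_{|z|<r}e^{-2c_1\varphi(y+z\cdot k)}\dd z\le A+1\Big\}
$$
has positive measure.

Let $v$ and $y$ be independent, with laws $\gamma^m$ and $\gamma$. Put
$$
y_n\triangleq y^{(n)}+\frac1ny^{[n]},\qquad u_n(z)\triangleq\varphi(z\cdot v^{[n]}+y_n).
$$
Almost surely $y_n\to0$ and $v^{[n]}\to v$, and the law of $y_n$ is equivalent to $\gamma$.

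Fix $z$ with $s=|z|\in(0,2r)$, and let $w=z\cdot v$. Let $\phi=\max\{\varphi,-M\}$ for some $M>0$. Consider the events
$$
\Omega\triangleq\{\|w\|<1\},\qquad\Omega_n\triangleq\Omega\cap\Big\{\|w^{[n]}\|+\|y^{(n)}\|+\frac1n\|y^{[n]}\|<4\Big\}.
$$
Then $\PP(\Omega\setminus\Omega_n)\to0$. The vectors $y^{(n)}$ and $y^{[n]}$ may be rotated separately without changing their joint law with $w$, or the event $\Omega_n$. So the sub-mean value property on the unit bidisc gives
$$
\E\big[\phi(w^{[n]}+y_n);\Omega_n\big]\ge\E\big[\phi(w^{[n]}+sy^{(n)});\Omega_n\big].
$$
The vector $w^{[n]}+sy^{(n)}$ is obtained from $w$ by resampling its coefficients beyond the $n$-th. By martingale convergence, $\phi(w^{[n]}+sy^{(n)})\to\phi(w)$ in $L^1$. Hence
$$
\liminf_n\E\big[\phi(w^{[n]}+y_n);\Omega\big]\ge\E[\phi(w);\Omega].
$$
By upper semicontinuity, $\limsup_n\phi(w^{[n]}+y_n)\le\phi(w)$ almost surely on $\Omega$. Together, these two facts show that $\phi(w^{[n]}+y_n)\to\phi(w)$ in $L^1(\Omega)$.

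The event $\{v\in G\}$ is contained in $\Omega$. Integrate over $z$ and pass to a diagonal subsequence as $M\to\infty$. Along it, for almost every $(v,y)$ with $v\in G$, we have $u_n\to\varphi_v$ almost everywhere on $\{|z|<2r\}$. For large $n$ the functions $u_n$ are negative and plurisubharmonic there, and $\varphi_v\not\equiv-\infty$. So the convergence also holds in $L^1_{\rm loc}$. By Lemma \ref{DK},
$$
\int_{|z|<r}e^{-2c_1u_n}\dd z\longrightarrow\int_{|z|<r}e^{-2c_1\varphi_v}\dd z\le A .
$$
Thus, for some $n$, the following three conditions hold simultaneously with positive probability: $2r\sum_j\|v_j^{[n]}\|<1$, $\|y_n\|<\delta$, and $\int_{|z|<r}e^{-2c_1u_n}\dd z\le A+1$. The claim follows from Fubini's theorem, with $k$ a suitable value of $v^{[n]}$.

\medskip\noindent\textbf{Step 2.} Put
$$
J(y)\triangleq\int_{|z|<r/2}e^{-2c_1\varphi(y+z\cdot k)}\dd z .
$$
Let $a\in Y$ and $b\in B_\delta$. For $z\in\BB$ and $|\theta|<T$, the point $rz\cdot k+a\cos\theta+b\sin\theta$ lies in $B_3$. Apply Lemma \ref{real} to $2c_1\varphi(rz\cdot k+a\cos\theta+b\sin\theta)$. We obtain a constant $C$ such that
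\begin{equation}\label{circle}
\frac1{2\pi}\int_{-\pi}^\pi J(a\cos\theta+b\sin\theta)\dd\theta\le C,\qquad\forall\,a\in Y,\ b\in B_\delta .
\end{equation}
Let $y,y'$ be independent with law $\gamma$, and write $y_\theta=y\cos\theta+y'\sin\theta$. The pair $(y_\theta,y_{\theta+\pi/2})$ has the law of $(y,y')$. Hence
$$
\gamma(Y)\int_{B_\delta}J\dd\gamma=\E\ \frac1{2\pi}\int_{-\pi}^\pi\mathbf 1_Y(y_\theta)\,(\mathbf 1_{B_\delta}J)(y_{\theta+\pi/2})\dd\theta .
$$
If the inner integral is not zero, then $a=y_{\theta_0}\in Y$ and $b=y_{\theta_0+\pi/2}\in B_\delta$ for some $\theta_0$. Since $y_{\theta_0+\theta}=a\cos\theta+b\sin\theta$, the inner average is then at most $C$ by \eqref{circle}. Therefore $\int_{B_\delta}J\dd\gamma<\infty$.

By Fubini's theorem there is $x_0=z\cdot k\in E_n$, with $\|x_0\|<\delta/2$, such that $\int_{B_\delta}e^{-2c_1\varphi(y+x_0)}\dd\gamma(y)<\infty$. So $e^{-2c_1\varphi}$ is integrable on $B_{\delta/2}$ for the translate of $\gamma$ by $x_0$. Since $c<c_1$, H\"older's inequality shows that $e^{-2c\varphi}$ is $\gamma$-integrable on $B_{\delta/2}$.
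\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Subtracting a constant does not affect integrability, so we may assume that $\varphi<0$ near $0$. If $c>0$ and $c\ge c^*$, then Proposition \ref{lower} gives, for all small $R$,
$$
\int_{B_R}e^{-2c\varphi}\dd\gamma\ge\int_0^\infty2ce^{2ct}\,\gamma\{x\in B_R:\varphi(x)<-t\}\dd t=\infty .
$$
Together with Proposition \ref{upperprop}, this shows that for $c>0$ the function $e^{-2c\varphi}$ is integrable near $0$ exactly when $c<c^*$. Hence $c_\gamma(\varphi)=c^*$, and 1) and 2) follow.

By Lemma \ref{DK}, the sequence in 3) is nondecreasing, and almost surely it is bounded by $c^*$. Let $c<c^*$. For some $m$, each of the independent blocks $(w_{jm+1},\dots,w_{jm+m})$ has exponent greater than $c$ with the same positive probability. Almost surely one of them does, and Lemma \ref{DK} shows that the limit exceeds $c$. This proves 3).

Clearly $c^*\le\sup_Vc(\varphi|_V)$. Conversely, let $e^\varphi$ be continuous, let $v$ be a basis of $V$, and let $0<c<c(\varphi_v)$. As $v'\to v$, we have $\varphi_{v'}\to\varphi_v$ pointwise near $0$, with a uniform upper bound, and hence in $L^1_{\rm loc}$. By Lemma \ref{DK}, $c(\varphi_{v'})\ge c$ for all $v'$ in a neighborhood of $v$. This neighborhood has positive measure, so $c^*\ge c$. This proves 4).
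\end{proof}

\section{Siu's theorem and strong openness on $X$}

We close with two examples that exist in every $X$. They are much simpler than Theorem \ref{main}, but we have not found them in the literature. The Lelong number of $\varphi$ at $x$ is
$$
\nu(\varphi,x)\triangleq\lim_{r\to0}\frac{\sup_{x+B_r}\varphi}{\log r}.
$$
In finite dimensions the sets $\{\nu(\varphi,\cdot)\ge c\}$, $c>0$, are analytic \cite{Siu}.

\begin{proposition}\label{siu}
There is a plurisubharmonic function $\varphi$ on $X$ such that, for each $c\in(0,1)$, the set $\mathcal E_c\triangleq\{x:\nu(\varphi,x)\ge c\}$ is not a neighborhood of $0$, and yet every holomorphic germ at $0$ that vanishes on $\mathcal E_c$ is zero.
\end{proposition}

\begin{proof}
Choose a biorthogonal system $(x_I,\ell_I)$, indexed by the dyadic intervals $I\subset[0,1)$, such that the $x_I$ span a dense subspace. Rescale it so that $\sum_I\|\ell_I\|\le1$. Define
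$$
\mathcal Tx\triangleq\sum_I\ell_I(x)\mathbf 1_I\in L^\infty[0,1],\qquad\varphi(x)\triangleq\int_0^1\log|\mathcal Tx(t)|\dd t .
$$
Truncating the logarithm from below shows that $\varphi$ is a decreasing limit of continuous plurisubharmonic functions. It is finite at the nonzero multiples of $x_{[0,1)}$, so these do not lie in $\mathcal E_c$. If $\mathcal Tx$ vanishes on a set of measure at least $c$, then $\varphi(x+y)\le c\log\|y\|+\log(1+\|x\|)$ for $\|y\|<1$. Hence $x\in\mathcal E_c$.

Let $F=\sum_kF_k$ be the homogeneous expansion of a germ vanishing on $\mathcal E_c$. Then $F_0=0$. For $k\ge1$, let $Y_k$ be the set of $y$ such that $\mathcal Ty$ vanishes outside a set of measure at most $(1-c)/k$. Any $k$ elements of $Y_k$ span a subspace of $\mathcal E_c$. So the symmetric $k$-linear form of $F_k$ vanishes on $(Y_k)^k$. But $Y_k$ contains $\ker\mathcal T$ and all $x_J$ with $J$ short. Moreover, $x_I-\sum_Jx_J\in\ker\mathcal T$ whenever $J$ runs over a dyadic partition of $I$. Thus $Y_k$ spans a dense subspace, and $F_k=0$.
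\end{proof}

The last example shows that assertion 1) of Theorem \ref{open} does not survive multiplication by $|F|^2$, even when $F$ is linear.

\begin{proposition}\label{strong}
For every Gaussian measure $\gamma$ on $X$, there are a plurisubharmonic function $\varphi$ on $B$ and a functional $F\in X^*$ such that $\int_B|F|^2e^{-2\varphi}\dd\gamma<\infty$, while $|F|^2e^{-2p\varphi}$ is not $\gamma$-integrable near $0$ for any $p>1$.
\end{proposition}

\begin{proof}
Choose $\ell_1,\ell_2,\ldots\in X^*$ of norm $1$ that are orthogonal in $L^2(\gamma)$, and hence independent. Let $\varphi=\sup_j2^j\log|\ell_j|$ on $B$. For $t>0$ put $\varrho_j=e^{-t/2^j}$, so that $\{\varphi\le-t\}=\{x\in B:|\ell_j(x)|\le\varrho_j\text{ for all }j\}$. Using only the first $k+1$ of these constraints, we get
$$
\int_{\{\varphi\le-t\}}|\ell_k|^2\dd\gamma\le C_k\varrho_k^2\prod_{j\le k+1}\varrho_j^2=C_ke^{-2t(1+2^{-k-1})}.
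$$
So each $\ell_k$ is square integrable against $e^{-2\varphi}$ on $B$. The same holds for $F=\sum_k\varepsilon_k\ell_k$ if the numbers $\varepsilon_k>0$ decrease fast enough.

Let $p>1+2^{-k}$ and $R<1$. By Gaussian regression, $x=x'+\ell_k(x)x_k$ for a fixed vector $x_k$, where $x'$ is independent of $\ell_k(x)$ and $\ell_j(x')=\ell_j(x)$ for $j\ne k$. Put
$$
U\triangleq\{x:x'\in B_{R/2}\},\qquad U_t\triangleq\{x\in U:|\ell_j(x)|\le\varrho_j\text{ for all }j\ne k\}.
$$
Suppose that $U'$ is a convex balanced Borel set on which $|\ell_j|\le1$. The image of $\gamma|_{U'}$ under $\ell_j$ is log-concave \cite{Bor} and rotation invariant, so its density is radially nonincreasing. Hence $\gamma(U'\cap\{|\ell_j|\le\varrho_j\})\ge\varrho_j^2\gamma(U')$. Applying this successively for all $j\neq k$ gives $\gamma(U_t)\ge e^{-2t}\varrho_k^{-2}\gamma(U)$.

For large $t$, the set $U_t\cap\{|\ell_k|\le\varrho_k\}$ lies in $B_R\cap\{\varphi\le-t\}$. We have $F(x)=\varepsilon_k\ell_k(x)+F(x')$, and $U_t$ depends only on $x'$. Averaging over the argument of $\ell_k(x)$, we find constants $c_1,c_2>0$, independent of $t$, such that
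$$
\int_{B_R}|F|^2e^{-2p\varphi}\dd\gamma\ge c_1e^{2pt}\varrho_k^4\,\gamma(U_t)\ge c_2e^{2t(p-1-2^{-k})}.
$$
The right side tends to infinity with $t$. Since $k$ is arbitrary, this covers every $p>1$.
\end{proof}

\end{document}
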